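\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\FB}{\mathbf{FB}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cU}{\mathcal{U}}
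\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\tr}{tr}

\title{The diagram category of a curried Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden showed that modules over the Brauer category are the standard representations of the curried symplectic Lie algebra in linear species, and proved similar theorems for the Witt and Weyl algebras by separate arguments. We prove such a theorem for every Lie algebra of mixed tensors whose bracket is given by contractions. It holds over any commutative ring and describes all representations, standard or not. The morphisms of the diagram category are set partitions whose blocks are labeled by an explicit quotient of the module of partial traces of the Lie algebra. New cases include derivations of free algebras over an operad, where we obtain the wheeled completion; the Hamiltonian algebra, where we obtain cobordisms of genus at most one; and the limit of the Kac--Moody series $E_n$.
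\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $V$ be a finite-dimensional vector space. An action of $\fsp(V \oplus V^*)$ on a space $M$ can be recorded by three maps
\[
V \otimes M \to V \otimes M, \qquad \Div^2(V) \otimes M \to M, \qquad M \to \Sym^2(V) \otimes M.
\]
Neither these maps nor the identities between them involve $V^*$, so they can be interpreted for an object $V$ of any tensor category. Sam and Snowden \cite{SS} call the result a representation of the \emph{curried} symplectic algebra. They study it for the standard object $\bV$ in the category of linear species. Every species carries a natural curried action of $\fgl(\bV)$, and a representation is called \emph{$\delta$-standard} if $\fgl(\bV)$ acts in this way, twisted by $\delta$ times the trace.

The main results of \cite{SS} are three comparison theorems. For the symplectic algebra, $\delta$-standard representations are modules over the Brauer category with parameter $2\delta$. For the Witt algebra, they are modules over a restricted partition category. For the Weyl algebra, with a fixed central character, they are modules over a product of two partition categories. In each case the category is supplied in advance, and its presentation is then matched with the curried identities. Sam and Snowden ask for a better developed general notion of curried algebra, and for a way to reach their results with less casework \cite[\S 1.5]{SS}.

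We answer this question for Lie algebras. We construct the diagram category from the Lie algebra, determine its morphisms, and remove the hypothesis that representations be standard.

\subsection{Main results}

Fix a commutative ring $\bk$. A \defi{curried Lie algebra} $L$ (Definition~\ref{def:curried}) records the structure constants of a Lie algebra of the form
\[
\bigoplus_{p,q \ge 0} L(p,q) \otimes_{\fS_p \times \fS_q} \big( (V^*)^{\otimes p} \otimes V^{\otimes q} \big)
\]
whose bracket is a sum of contractions. We draw an element of $L(p,q)$ as a vertex with $p$ inputs and $q$ outputs. Write $\Rep(L)$ for the category of all curried representations of $L$ in linear species.

Let $\widetilde{L}$ be the module of formal partial traces of elements of $L$, that is, of vertices with loops attached. The bracket of $L$ induces brackets on $\widetilde{L}$, one for each way of joining two vertices by directed edges. The \defi{block algebra} $B$ of $L$ is the quotient of $\widetilde{L}$ by the linear span of those brackets in which edges run in both directions. Its part without inputs or outputs, $\fh=B(\emptyset,\emptyset)$, is an ordinary Lie algebra. Let $B^+$ be obtained from $B$ by adding a free generator $\id$ with one input and one output.

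\begin{theorem} \label{thm:A}
For every curried Lie algebra $L$ there is a diagram category $\fE$, with objects the finite sets, such that $\Rep(L) \cong \Mod_{\fE}$ and
\[
\Hom_{\fE}(S,T) \cong \bigoplus_{\pi} \bigg( \bigotimes_{\beta \in \pi} B^+(\beta \cap S, \beta \cap T) \bigg) \otimes \cU(\fh).
\]
Here $\pi$ runs over the set partitions of $S \amalg T$, and $\cU(\fh)$ is the enveloping algebra of $\fh$.
\end{theorem}

No flatness or finiteness hypothesis is needed. Composition in $\fE$ is computed by stacking diagrams and merging blocks with the brackets of $B$.

The examples of most interest contain $\fgl(V)$, acting in the natural way. We then say that $L$ is \defi{unital}. In this case the trace of the generator of $\fgl(V)$ is a central element $t \in \fh$.

\begin{theorem} \label{thm:B}
For every unital curried Lie algebra $L$ there is a $\bk[t]$-linear diagram category $\fG$ with
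\[
\Hom_{\fG}(S,T) \cong \bigoplus_{\pi} \bigg( \bigotimes_{\beta \in \pi} B(\beta \cap S, \beta \cap T) \bigg) \otimes \cU(\fh)
\]
and the following properties.
\begin{enumerate}
\item For $\delta \in \bk$, the category $\Rep_{\delta}(L)$ of $\delta$-standard representations is isomorphic to the category of modules over $\fG_{\delta}=\fG/(t-\delta)$.
\item The category $\Rep(L)$ is equivalent to $\Fun(\FB, \Mod_{\fG})$, where $\FB$ is the category of finite sets and bijections.
\end{enumerate}
\end{theorem}

The three comparison theorems of \cite{SS} are special cases of (a). Part (b) strengthens each of them. For instance, an arbitrary representation of the curried symplectic algebra is a sequence $(M_n)_{n \ge 0}$, where $M_n$ is a module over the Brauer category over $\bk[t]$ with parameter $2t$, equipped with an action of $\fS_n$.

In characteristic $0$ we obtain a statement about ordinary Lie algebras. Let $W$ be the free $\bk$-module on $v_1,v_2,\ldots$, let $W_*$ be the span of the dual vectors $v_i^*$, and put $\fgl=W \otimes W_*$. A $\fgl$-module is \defi{polynomial} if it is a direct sum of Schur functors $\mathbf{S}_{\lambda}(W)$. It is \defi{$\delta$-polynomial} if it is the twist of a polynomial module by the character $\delta \tr$.

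\begin{theorem} \label{thm:C}
Suppose $\bk$ is a field of characteristic $0$. Let $\fg$ be a Lie algebra containing $\fgl$ that, as a $\fgl$-module, is the direct sum of $\fgl$ and modules of the form $\mathbf{S}_{\lambda}(W) \otimes \mathbf{S}_{\mu}(W_*)$. Then $\fg$ comes from a unital curried Lie algebra, and the category of $\fg$-modules that are $\delta$-polynomial over $\fgl$ is equivalent to $\Mod_{\fG_{\delta}}$.
\end{theorem}

\subsection{Examples}

These theorems reduce the search for a diagram category to a linear computation of $B$. Figure~\ref{fig} lists the cases we work out. The first three rows are those of \cite{SS}.

\begin{figure}[h]
\begin{tabular}{ll}
\hline
Lie algebra & Diagram category \\
\hline
Symplectic & Brauer \\
Witt & Restricted partition \\
Weyl & Two-colored partition \\
Derivations of a free $P$-algebra & PROP of the wheeled completion of $P$ \\
Weyl with parameter $\hbar$ & Cobordisms decorated by $\bk[u]/(u^2+\hbar u)$ \\
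Hamiltonian ($2$ invertible) & Cobordisms with components of genus $\le 1$ \\
Kac--Moody of type $E_{\infty}$ & Strands and labeled blocks of size $3,6,9,\ldots$ \\
\hline
\end{tabular}
\caption{Curried Lie algebras and their diagram categories.} \label{fig}
\end{figure}

In the other direction, the modules over the PROP generated by any properad form an explicit full subcategory of $\Rep(L)$ for a suitable $L$ (Proposition~\ref{prop:traceless}).

\subsection{Method}

The proof has three steps.
\begin{enumerate}
\item We split each structure map of a representation into components, indexed by partial traces. A single formula then expresses all the curried identities.
\item Some of these identities are linear: brackets with edges in both directions act by zero. The Jacobi identity shows that such brackets span an ideal, so $B$ inherits a bracket. The remaining identities are a presentation of $\fE$.
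\item We prove a Poincar\'e--Birkhoff--Witt theorem for $\fE$. Its key point is that the orderings of the vertices of a directed graph in which some edge points backward form a connected subset of the Cayley graph of the symmetric group.
\end{enumerate}

\subsection{Relation to other work}

Currying, standard representations, and the splitting of a map of species into simple operations are all due to \cite{SS}. The idempotents we use in \S \ref{ss:units} appear there for $\fgl(\bV)$ \cite[\S 4.3]{SS}. That paper also announces further correspondences, including one between the Hamiltonian algebra and a degenerate partition category, and mentions work of Jun on $\fg_2$ and $\mathfrak{e}_6$. It refers for these to manuscripts in preparation, which we have not seen.

The closest general result is the operadic Schur--Weyl duality of Sam, Snowden, and Tosteson \cite[Theorem~3.1]{SST}. For an operad $P$ in characteristic $0$, it describes the modules over the derivation algebra of the free $P$-algebra that are subquotients of sums of tensor powers of that free algebra: they are the contravariant modules over the PROP of $P$. Theorem~\ref{thm:C} and Proposition~\ref{prop:operad} describe the larger category of all modules that are polynomial over $\fgl$. Our results also allow Lie algebras with several factors of $V^*$, which do not come from operads.

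Lie brackets built from operads and properads go back to Kapranov--Manin \cite{KM} and Merkulov--Vallette \cite{MV}. Wheeled operads were introduced in \cite{MMS}. Dotsenko \cite{Do} related them to the stable homology of derivation algebras, and Powell \cite{Po} developed this using walled Brauer categories. The induction in \S \ref{ss:pbw} follows the classical proof of the PBW theorem \cite[Chapter~V]{Ja}. The fact that PBW theorems for species need no flatness hypothesis goes back to Stover \cite{St}.

\subsection{Open problems}

Our arguments use a symmetric tensor product, so they do not address the questions in \cite{SS} about quantum groups and braided categories. It would also be interesting to compute the block algebras of Kontsevich's associative and Lie analogs of the Hamiltonian algebra.

\subsection{Notation and conventions}

Tensor categories are $\bk$-linear and symmetric. A module over a $\bk$-linear category is a $\bk$-linear functor to $\Mod_{\bk}$. A linear species is a functor $\FB \to \Mod_{\bk}$. Species form a tensor category under $(M \otimes N)(S)=\bigoplus_{A \subseteq S} M(A) \otimes N(S \setminus A)$, and $\bV$ is the species equal to $\bk$ on singletons and $0$ elsewhere. As in \cite[\S 8.3]{SS}, a diagram category is a $\bk$-linear category on the finite sets with an action of $\FB$ by disjoint union. Lie brackets are required to be skew-symmetric, but need not be alternating.

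\subsection{Outline}

In \S \ref{s:curried}, we define curried Lie algebras and examine their representations in species. We construct the block algebra in \S \ref{s:block} and the diagram category in \S \ref{s:env}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S \ref{s:comp}, and \S \ref{s:ex} contains examples. Theorem~\ref{thm:C} is proved in \S \ref{s:sw}.

\section{Curried Lie algebras} \label{s:curried}

\subsection{Matchings}

A \defi{bispecies} is a functor $L \colon \FB \times \FB \to \Mod_{\bk}$. We write $L(p,q)$ for $L([p],[q])$, where $[p]=\{1,\ldots,p\}$. An element of $L(I,O)$ has \defi{inputs} $I$ and \defi{outputs} $O$, together called its \defi{legs}. When a formula involves several elements, we take their legs to be disjoint and write $I$ and $O$ for the sets of all their inputs and outputs. A construction is \defi{natural} if it commutes with relabeling the legs by bijections.

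A \defi{matching} is a set $m$ of disjoint pairs $(o,i) \in O \times I$, which we regard as edges from $o$ to $i$. The unmatched legs are denoted $I \setminus m$ and $O \setminus m$. A \defi{loop} is an edge with both ends on the same element, and a \defi{linking} is a matching without loops. A matching on two elements $x,y$ is \defi{two-way} if it has an edge from $x$ to $y$ and an edge from $y$ to $x$. We write $m_x$ for the set of loops at $x$, and $m_{xy}$ for the set of all edges, loops included, with both ends among the legs of $x$ and $y$.

\subsection{Currying}

Put $T(I,O)=W_*^{\otimes I} \otimes W^{\otimes O}$. A matching $m$ gives a contraction $c_m \colon T(I,O) \to T(I \setminus m, O \setminus m)$. For a bispecies $L$, put
\[
L(W)=\bigoplus_{p,q \ge 0} L(p,q) \otimes_{\fS_p \times \fS_q} T(p,q).
\]
We are interested in brackets on $L(W)$ of the form
\begin{equation} \label{eq:model}
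[x \otimes z, y \otimes z'] = \sum_m [x,y]_m \otimes c_m(z \otimes z').
\end{equation}
Writing the Lie axioms one contraction at a time leads to the following definition.

\begin{definition} \label{def:curried}
A \defi{curried Lie algebra} is a bispecies $L$ with elements $[x,y]_m \in L(I \setminus m, O \setminus m)$, given for all $x,y$ in $L$ and all matchings $m$ on their legs, that are bilinear and natural and satisfy:
\begin{itemize}
\item[(L1)] $[x,y]_m=-[y,x]_m$.
\item[(L2)] For each matching $m$ on three elements $x,y,z$, the sum of
\[
\sum_{n \subseteq m_{xy}} [[x,y]_n,z]_{m \setminus n}
\]
over the three cyclic permutations of $(x,y,z)$ is zero.
\end{itemize}
The Lie algebra $L(W)$, with bracket \eqref{eq:model}, is the \defi{model} of $L$.
\end{definition}

A \defi{unit} is an element $e \in L(1,1)$ such that, for all $x$,
\[
[e,x]_m = \begin{cases}
x & \text{if $m$ is a single edge from $x$ to $e$,} \\
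-x & \text{if $m$ is a single edge from $e$ to $x$,} \\
0 & \text{otherwise.} \end{cases}
\]
In the first two cases, the free leg of $e$ takes the place of the matched leg of $x$. In the model, $e \otimes T(1,1)$ then acts by the natural action of $\fgl$. A \defi{unital} curried Lie algebra is one with a chosen unit.

\begin{definition}
Let $V$ be an object of a tensor category. A \defi{representation} of $L$ is an object $M$ with maps $a_x \colon V^{\otimes O} \otimes M \to V^{\otimes I} \otimes M$ for $x \in L(I,O)$, linear and natural in $x$, such that
\begin{equation} \label{eq:rep}
a_x a_y - a_y a_x = \sum_n \id_n \otimes a_{[x,y]_n}.
\end{equation}
On the left, each map acts on $M$ and on the factors indexed by its own legs. On the right, $n$ runs over all matchings on $x,y$, and $\id_n$ carries the factor $o$ identically to the factor $i$ for each $(o,i) \in n$. A morphism of representations is a map commuting with all the $a_x$.
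\end{definition}

We write $\Rep(L)$ for the category of representations in linear species with $V=\bV$.

\subsection{Acyclic algebras}

Suppose that $[x,y]_m=0$ whenever $m$ has a loop. Then (L2) is vacuous unless $m$ is a linking, in which case it reads
\begin{equation} \label{eq:jacobi}
[[x,y],z]+[[y,z],x]+[[z,x],y]=0.
\end{equation}
Here and below, when a linking has been fixed, a bracket without subscript is taken along all the edges joining its two arguments. We call $L$ \defi{acyclic} if $[x,y]_m=0$ whenever $m$ has a loop or is two-way.

A properad \cite{Va} is a bispecies with an identity element and compositions $x \circ_{\sigma} y$ along non-empty sets $\sigma$ of edges from $y$ to $x$. The compositions are associative: the two ways to contract a connected three-vertex graph without directed cycles agree. We allow operations with no inputs or no outputs. Put $[x,y]_{\sigma}=x \circ_{\sigma} y=-[y,x]_{\sigma}$, and let all other brackets vanish. If the graph in \eqref{eq:jacobi} is disconnected or has a directed cycle, all three terms are zero. Otherwise one term is zero and the other two cancel by associativity. A properad is therefore a unital acyclic curried Lie algebra.

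\begin{example} \label{ex:main}
The following are properads.
\begin{enumerate}
\item Take $L(I,O)=\bk$ if $|I|+|O|=2$, and $0$ otherwise. Composition along one edge is multiplication, and along two edges is zero. When $2$ is invertible, the model is $\fsp(W \oplus W_*)$.
\item Let $P$ be an operad. Take $L(I,O)=P(O)$ if $|I|=1$, and $0$ otherwise. Composition along an edge from the output $o$ of $y$ to the input of $x$ substitutes $x$ into the slot $o$ of $y$. The model is the Lie algebra $P(W) \otimes W_*$ of derivations of the free algebra $P(W)$ that kill almost all the $v_i$. For the unital commutative operad this is the Witt algebra.
\item Let $\hbar \in \bk$. Take $L(I,O)=\bk$ for all $I$ and $O$, and let composition along $r \ge 1$ edges be $\hbar^{r-1}$ times multiplication. For $\hbar=1$ the model is the Weyl algebra, written in normal order, with the commutator bracket. For $\hbar=0$ it is $\Sym(W \oplus W_*)$ with the Poisson bracket.
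\end{enumerate}
\end{example}

\subsection{In species}

Let $M$ be a species. Define $E_M(I,O)$ to be the module of families of maps $M(U \amalg I) \to M(U \amalg O)$ that are natural in the finite set $U$. These are the simple operations of \cite[\S 2.2]{SS}, and they form a bispecies.

Let $f \in E_M(I_1,O_1)$ and $g \in E_M(I_2,O_2)$, and let $\gamma$ be a linking on them. If $\gamma$ has an edge from $f$ to $g$, put $f \circ_{\gamma} g=0$. Otherwise, let $f \circ_{\gamma} g \in E_M(I \setminus \gamma, O \setminus \gamma)$ be the composite
\begin{align*}
M(U \amalg (I_1 \setminus \gamma) \amalg I_2) &\xrightarrow{\ g\ } M(U \amalg (I_1 \setminus \gamma) \amalg O_2) \\
&\ \cong\ M(U \amalg (O_2 \setminus \gamma) \amalg I_1) \xrightarrow{\ f\ } M(U \amalg (O_2 \setminus \gamma) \amalg O_1),
\end{align*}
where the isomorphism is induced by $\gamma$. The case $\gamma=\emptyset$ is allowed.

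\begin{lemma} \label{lem:comp}
Maps $a \colon \bV^{\otimes O} \otimes M \to \bV^{\otimes I} \otimes M$ correspond, linearly and naturally, to families of \defi{components} $a^m \in E_M(I \setminus m, O \setminus m)$ indexed by the matchings $m$. Moreover:
\begin{enumerate}
\item $(\id_n \otimes a)^m$ is $a^{m \setminus n}$ if $n \subseteq m$, and is zero otherwise.
\item If $a$ and $b$ have disjoint legs and $m=m_a \amalg m_b \amalg \gamma$, then $(ab)^m=a^{m_a} \circ_{\gamma} b^{m_b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $(\bV^{\otimes O} \otimes M)(S)$ is the direct sum of the $M(S \setminus \phi(O))$ over all injections $\phi \colon O \to S$. Thus $a$ is given by matrix entries
\[
M(S \setminus \phi(O)) \to M(S \setminus \psi(I)),
\]
indexed by pairs of injections $\phi \colon O \to S$ and $\psi \colon I \to S$, and natural in $(S,\phi,\psi)$. To such a triple attach the matching $m=\{(o,i) : \phi(o)=\psi(i)\}$ and the set $U=S \setminus (\phi(O) \cup \psi(I))$. This is an equivalence from the groupoid of triples to a disjoint union of copies of $\FB$ indexed by matchings. We have $S \setminus \phi(O) \cong U \amalg (I \setminus m)$ and $S \setminus \psi(I) \cong U \amalg (O \setminus m)$, which proves the first statement.

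The map $\id_n \otimes a$ has non-zero entries only where $\phi(o)=\psi(i)$ for all $(o,i) \in n$, and there its entries are those of $a$. This gives (a).

For (b), write $\phi=(\phi_a,\phi_b)$ and $\psi=(\psi_a,\psi_b)$. The map $b$ leaves $\phi_a$ unchanged and $a$ leaves $\psi_b$ unchanged. Hence the $(\psi,\phi)$ entry of $ab$ can only pass through the summand indexed by $(\phi_a,\psi_b)$. This summand exists exactly when $\phi_a$ and $\psi_b$ have disjoint images, that is, when $\gamma$ has no edge from $a$ to $b$. The entry is then the product of the corresponding entries of $a$ and $b$, which is $a^{m_a} \circ_{\gamma} b^{m_b}$.
\end{proof}

\begin{proposition} \label{prop:species}
A linear and natural family of maps $a_x$ is a representation of $L$ on $M$ if and only if
\begin{equation} \label{eq:species}
a_x^{m_x} \circ_{\gamma} a_y^{m_y} - a_y^{m_y} \circ_{\gamma} a_x^{m_x} = \sum_{n \subseteq m} a_{[x,y]_n}^{m \setminus n}
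\end{equation}
for all $x,y$ and all matchings $m=m_x \amalg m_y \amalg \gamma$ on them.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comp}, this is the $m$ component of \eqref{eq:rep}.
\end{proof}

If $e$ is a unit, then $a_e$ has two components: $\alpha \in E_M(1,1)$ for the empty matching, and $\omega \in E_M(\emptyset,\emptyset)$ for the loop. Following \cite[\S 4.3]{SS}, we call $M$ \defi{$\delta$-standard} if $\alpha=\id$ and $\omega=\delta \cdot \id$.

\begin{remark}
For the symplectic, Witt, and Weyl algebras of Example~\ref{ex:main}, the equations \eqref{eq:species} are the conditions found in \cite[\S 5.2, \S 6.2, \S 7.2]{SS}. For the Weyl algebra, for example, the conditions (B1), (B2), and (B3) there are the cases where $\gamma$ is empty, has edges in one direction only, and is two-way. Our representations in species thus agree with those of \cite{SS}, over any $\bk$.
\end{remark}

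\section{The block algebra} \label{s:block}

\subsection{Traces}

Fix a curried Lie algebra $L$. Define a bispecies
\[
\widetilde{L}(I,O) = \bigoplus_{r \ge 0} L(I \amalg [r], O \amalg [r])_{\fS_r},
\]
using coinvariants for the diagonal action. Given $x \in L(I,O)$ and a matching $s$ on its legs, number the edges of $s$ to obtain an element $\tr_s x \in \widetilde{L}(I \setminus s, O \setminus s)$. It does not depend on the numbering. A map of bispecies out of $\widetilde{L}$ is the same as a rule on pairs $(x,s)$ that is natural and linear in $x$. We identify $x$ with $\tr_{\emptyset} x$.

For a linking $\gamma$ on $\tr_s x$ and $\tr_{s'} y$, put $m=s \amalg s' \amalg \gamma$ and define
\begin{equation} \label{eq:trbr}
\{\tr_s x, \tr_{s'} y\}_{\gamma} = \sum_{n \subseteq m} \tr_{m \setminus n} [x,y]_n.
\end{equation}
The right side is bilinear and natural, so this is well-defined on $\widetilde{L}$. We let the bracket $\{\,,\}$ along a matching with a loop be zero.

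\begin{proposition}
These brackets make $\widetilde{L}$ a curried Lie algebra.
\end{proposition}

\begin{proof}
Axiom (L1) is inherited from $L$, so we must check \eqref{eq:jacobi}. Let $\xi,\eta,\zeta$ be traces of $x,y,z$, and fix a linking on them. Let $m$ be the union of this linking and the three sets of loops. Applying \eqref{eq:trbr} twice, and then putting $p=n \amalg n'$, gives
\begin{align*}
\{\{\xi,\eta\},\zeta\}
&= \sum_{n \subseteq m_{xy}} \ \sum_{n' \subseteq m \setminus n} \tr_{m \setminus (n \amalg n')} [[x,y]_n,z]_{n'} \\
&= \sum_{p \subseteq m} \tr_{m \setminus p} \sum_{n \subseteq p_{xy}} [[x,y]_n,z]_{p \setminus n}.
\end{align*}
The cyclic sum vanishes for each $p$, by (L2).
\end{proof}

\subsection{The two-way ideal}

Let $R \subseteq \widetilde{L}$ be the sub-bispecies spanned by the elements $\{\xi,\eta\}_{\gamma}$ with $\gamma$ a two-way linking. The \defi{block algebra} of $L$ is $B=\widetilde{L}/R$.

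\begin{proposition} \label{prop:block}
The brackets of $\widetilde{L}$ descend to $B$ and make it an acyclic curried Lie algebra. If $e$ is a unit of $L$, then its image is a unit of $B$, and its trace $t \in B(\emptyset,\emptyset)$ has zero bracket with every element.
\end{proposition}

\begin{proof}
Fix a linking on $\xi,\eta,\zeta$ that is two-way between $\xi$ and $\eta$. We have
\[
\{\{\xi,\eta\},\zeta\} = -\{\{\eta,\zeta\},\xi\} - \{\{\zeta,\xi\},\eta\}.
\]
Each outer bracket on the right is taken along a linking that contains all the edges between $\xi$ and $\eta$, and so lies in $R$. Thus $R$ is an ideal. The quotient is acyclic by construction.

Now take $x=e$ in \eqref{eq:trbr}. Only those $n$ consisting of one edge between $e$ and $y$ contribute. If $s$ is the loop there are none, so $t$ is central. If $s$ is empty, we obtain $0$ when $\gamma$ is empty, $\pm \tr_{s'} y$ with the required sign when $\gamma$ has one edge, and two cancelling terms when $\gamma$ has two edges.
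\end{proof}

For an acyclic curried Lie algebra $Q$, an \defi{operation structure} of $Q$ on a species $M$ is a map of bispecies $\rho \colon Q \to E_M$ such that
\begin{equation} \label{eq:op}
\rho(x) \circ_{\gamma} \rho(y) - \rho(y) \circ_{\gamma} \rho(x) = \rho([x,y]_{\gamma})
\end{equation}
for all $x,y$ and all linkings $\gamma$. Morphisms are maps of species that commute with all the $\rho(x)$.

\begin{proposition} \label{prop:rep-op}
The category $\Rep(L)$ is isomorphic to the category of species with an operation structure of $B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comp}, the formula $\rho(\tr_s x)=a_x^s$ gives a bijection between linear natural families $(a_x)$ and maps $\rho \colon \widetilde{L} \to E_M$. It turns \eqref{eq:species} into \eqref{eq:op} for the bracket \eqref{eq:trbr}. When $\gamma$ is two-way, the left side of \eqref{eq:op} is zero, so these equations say that $\rho(R)=0$. The other equations say that the induced map on $B$ is an operation structure. Finally, a map of species commutes with $a_x$ if and only if it commutes with each component of $a_x$.
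\end{proof}

\section{The enveloping category} \label{s:env}

In this section $Q$ is an acyclic curried Lie algebra, and $\fh=Q(\emptyset,\emptyset)$.

\subsection{The definition}

A \defi{word} of length $r$ from $S$ to $T$ is a sequence of \defi{letters} $x_1,\ldots,x_r$, with $x_k \in Q(I_k,O_k)$, together with a bijection
\[
S \amalg O_1 \amalg \cdots \amalg O_r \longrightarrow T \amalg I_1 \amalg \cdots \amalg I_r
\]
that takes no element of $O_k$ into $I_k$. We call this bijection the \defi{wiring}. The wires from one letter to another are the \defi{edges} of the word, and they form a linking. Words are read from right to left, so an edge from $x_k$ to $x_j$ is \defi{backward} if $k<j$. A word is \defi{admissible} if it has no backward edge.

For a word $w$ and $1 \le j<r$, let $w^{(j)}$ be obtained by exchanging the letters in positions $j$ and $j+1$, keeping the wiring. Let $w/j$ be obtained by replacing these two letters with the single letter $[x_j,x_{j+1}]$.

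\begin{definition}
The \defi{enveloping category} $\fE(Q)$ has the finite sets as objects. The module $\Hom(S,T)$ is generated by the words from $S$ to $T$, taken multilinear in the letters and up to relabeling of their legs, subject to
\begin{itemize}
\item[(R1)] $w=0$ if $w$ is not admissible;
\item[(R2)] $w-w^{(j)}=w/j$ for all $w$ and $j$.
\end{itemize}
Composition concatenates words and joins their wires.
\end{definition}

Both kinds of relation are preserved by concatenation on either side, so composition is well-defined. Words of length $0$ give a functor $\FB \to \fE(Q)$. Adding wires that meet no letter gives an action of $\FB$, so $\fE(Q)$ is a diagram category.

\begin{proposition} \label{prop:env-op}
The category of $\fE(Q)$-modules is isomorphic to the category of species with an operation structure of $Q$.
\end{proposition}

\begin{proof}
First impose only (R1). A module gives a species $M$, and the one-letter words $x \amalg \id_U$ give a map of bispecies $\rho \colon Q \to E_M$. Conversely, suppose $M$ and $\rho$ are given. Cutting an admissible word between consecutive letters factors it into bijections and words $x_k \amalg \id_{U_k}$, where $U_k$ is the set of wires that pass $x_k$. Let the word act by the corresponding composite of bijections and maps $\rho(x_k)$. By naturality, this does not depend on the names of the wires or legs. It is multilinear and respects concatenation. The two constructions are mutually inverse.

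Now consider (R2). If $w$ has a backward edge that does not join $x_j$ and $x_{j+1}$, then all three words in the relation are inadmissible. Otherwise, cutting just before and after these two letters shows that the relation is obtained from a two-letter relation by adding identity wires and composing. The two-letter relations hold on $M$ exactly when \eqref{eq:op} does.
\end{proof}

\subsection{The basis theorem} \label{ss:pbw}

Fix $S$ and $T$, and choose a total order on $S \amalg T$. Let $Q^+(I,O)$ be $Q(I,O) \oplus \bk \cdot \id$ if $|I|=|O|=1$, and $Q(I,O)$ otherwise. Put
\[
D = \bigoplus_{\pi} \bigg( \bigotimes_{\beta \in \pi} Q^+(\beta \cap S, \beta \cap T) \bigg) \otimes \cU(\fh),
\]
where $\pi$ runs over the partitions of $S \amalg T$ into non-empty blocks.

In a word without edges, the legs of each letter are identified with a subset of $S \amalg T$. Call such a word \defi{normal} if the letters with legs come first, in the order of their least legs, and are followed by the letters in $\fh$, in any order. A normal word $w$ determines an element $d(w) \in D$: each letter with legs labels a block, each wire from $S$ to $T$ is a block labeled $\id$, and the remaining letters are multiplied in $\cU(\fh)$. Conversely, $d(w) \mapsto w$ defines a linear map
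\[
\Theta \colon D \to \Hom_{\fE(Q)}(S,T),
\]
since the defining relations of $\cU(\fh)$ are instances of (R2).

\begin{theorem} \label{thm:pbw}
The map $\Theta$ is an isomorphism.
\end{theorem}

We need a combinatorial lemma. Let $X_r$ be the graph whose vertices are the orderings of $r$ symbols, with two orderings adjacent if they differ by exchanging consecutive symbols. It is the Cayley graph of $\fS_r$ for the Coxeter generators.

\begin{lemma} \label{lem:conn}
Fix a directed graph on the $r$ symbols with no loops and at least one edge. The orderings in which some edge is backward span a non-empty connected subgraph of $X_r$.
\end{lemma}

\begin{proof}
Let $H_{xy}$ be the set of orderings in which $x$ lies to the left of $y$. Any two orderings are joined by a path that only exchanges pairs on which they disagree, so $H_{xy}$ is connected. The set in question is the union of the $H_{xy}$ over the edges $x \to y$. If it contains both $H_{xy}$ and $H_{yx}$ for some $x,y$, then it is all of $X_r$. Otherwise, any two sets in the union meet.
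\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbw}]
By (R2), the letters of a word can be reordered freely modulo shorter words. A word with an edge can be reordered to be inadmissible, and a word without edges can be reordered to be normal. By induction on length, $\Theta$ is surjective.

For injectivity, we construct a function $N$ from words to $D$, multilinear and invariant under relabeling, such that
\begin{itemize}
\item[(i)] $N(w)=0$ if $w$ is inadmissible;
\item[(ii)] $N(w)-N(w^{(j)})=N(w/j)$ for all $w$ and $j$;
\item[(iii)] $N(w)=d(w)$ if $w$ is normal.
\end{itemize}
Such a function induces a left inverse to $\Theta$. Words of length at most $1$ are normal, and we define $N$ on them by (iii). Let $r \ge 2$, and suppose $N$ has been constructed on words of length less than $r$.

Fix a word $w$ of length $r$. Regard its letters as $r$ distinct symbols, and for $\ell \in X_r$ let $w_{\ell}$ be the reordered word. Write $\ell^{(j)}$ for the ordering obtained from $\ell$ by exchanging positions $j$ and $j+1$. We look for a function $F \colon X_r \to D$ with
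\begin{equation} \label{eq:F}
F(\ell)-F(\ell^{(j)})=N(w_{\ell}/j).
\end{equation}

\textit{Step 1: a solution exists.} By the Coxeter presentation of $\fS_r$, it is enough to show that the prescribed differences sum to zero around the closed paths of lengths $2$, $4$, and $6$ given by the Coxeter relations. For length $2$, this is (L1). In the other cases we display only the letters that move.

For two disjoint consecutive pairs $x,y$ and $x',y'$, the sum is
\[
N\big([x,y]x'y' - [x,y]y'x'\big) - N\big(xy[x',y'] - yx[x',y']\big).
\]
By (ii) in length $r-1$, both terms equal $N([x,y][x',y'])$.

For three consecutive letters, there are two paths of length $3$ from $xyz$ to $zyx$. They contribute
\[
N\big([x,y]z+y[x,z]+[y,z]x\big) \quad \text{and} \quad N\big(x[y,z]+[x,z]y+z[x,y]\big).
\]
By (ii) in length $r-1$, their difference is
\[
N\big([[x,y],z]+[y,[x,z]]+[[y,z],x]\big),
\]
which vanishes by (L1) and \eqref{eq:jacobi}. Thus $F$ exists. It is unique up to an additive constant, which we fix in the next two steps.

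\textit{Step 2: words with an edge.} Suppose $w_{\ell}$ and $w_{\ell}^{(j)}$ are both inadmissible, and let $x,y$ be the letters exchanged. We claim that $N(w_{\ell}/j)=0$. An edge that does not join $x$ and $y$ is backward in all or none of the words $w_{\ell}$, $w_{\ell}^{(j)}$, and $w_{\ell}/j$. If some such edge is backward, the claim follows from (i). If not, both $w_{\ell}$ and $w_{\ell}^{(j)}$ have a backward edge joining $x$ and $y$. The linking between $x$ and $y$ is then two-way, so $[x,y]=0$ because $Q$ is acyclic. This proves the claim. By Lemma~\ref{lem:conn}, $F$ is constant on the inadmissible orderings. We normalize $F$ to vanish on them.

\textit{Step 3: words without edges.} Any two normal orderings are joined by a path of normal orderings that exchanges consecutive letters of $\fh$. For such an exchange, $w_{\ell}/j$ is normal, and
\[
N(w_{\ell}/j)=d(w_{\ell}/j)=d(w_{\ell})-d(w_{\ell}^{(j)})
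\]
by (iii) and the relations of $\cU(\fh)$. We can therefore normalize $F$ so that $F(\ell)=d(w_{\ell})$ for every normal ordering $\ell$.

\textit{Step 4: conclusion.} Define $N(w)$ to be the value of $F$ at the given ordering of $w$. The function $F$ is uniquely determined by \eqref{eq:F} and its normalization. These conditions are multilinear in the letters, are invariant under relabeling, and do not refer to the given ordering. Hence $N$ is multilinear and invariant under relabeling, and $N(w_{\ell})=F(\ell)$ for all $\ell$. Now (i), (ii), and (iii) in length $r$ follow from Step~2, \eqref{eq:F}, and Step~3.
\end{proof}

\subsection{Units} \label{ss:units}

Suppose that $Q$ has a unit $e$. For $i \in S$, let $e_i$ be the endomorphism of $S$ obtained by placing $e$ on the wire $i$. The definition of a unit, with (R1) and (R2), gives two rules in an admissible word. The letter $e$ commutes with an adjacent letter to which it is not joined, and it is absorbed by an adjacent letter to which it is joined. In particular, the $e_i$ are commuting idempotents.

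Define $\fG(Q)$ to be the quotient of $\fE(Q)$ by the relations $e_i=\id_S$, for all $S$ and $i \in S$.

\begin{proposition} \label{prop:unit}
We have
\[
\Hom_{\fG(Q)}(S,T) \cong \bigoplus_{\pi} \bigg( \bigotimes_{\beta \in \pi} Q(\beta \cap S, \beta \cap T) \bigg) \otimes \cU(\fh),
\]
and $\Mod_{\fE(Q)}$ is equivalent to $\Fun(\FB, \Mod_{\fG(Q)})$.
\end{proposition}

\begin{proof}
Put $f_i=\id-e_i$, and write $e_A$ and $f_A$ for products over $i \in A$. The elements $\epsilon_{A,A'}=e_A f_{A'}$, for $S=A \amalg A'$, are orthogonal idempotents with sum $\id_S$. Thus $\Mod_{\fE(Q)}$ is equivalent to the category of modules over the category $\fE'$ whose objects are pairs $(A,A')$ and whose morphisms are
\[
\Hom_{\fE'}((A,A'),(C,C')) = \epsilon_{C,C'} \Hom_{\fE(Q)}(A \amalg A', C \amalg C') \, \epsilon_{A,A'}.
\]

Write $Q^+(1,1)=Q(1,1) \oplus \bk f$, where $f=\id-e$, and decompose $D$ accordingly. By the two rules above, composing with $e_i$ on the appropriate side is the identity on the summands where the block containing $i$ has a label in $Q$, and is zero on those where it has label $f$. By Theorem~\ref{thm:pbw}, the displayed module is therefore the sum of the summands in which the blocks labeled $f$ form a bijection $A' \to C'$.

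Let $\fG'$ be the full subcategory of $\fE'$ on the objects $(A,\emptyset)$. Its morphisms are then given by the formula in the statement. Moreover, the map
\[
g \otimes \theta \longmapsto (g \amalg \theta) f_{A'}, \qquad g \in \Hom_{\fG'}(A,C), \quad \theta \colon A' \xrightarrow{\sim} C',
\]
is an isomorphism from $\Hom_{\fG'}(A,C) \otimes \bk[\Hom_{\FB}(A',C')]$ to the displayed module. It respects composition, because the first rule gives $f_{C'}(g \amalg \theta)=(g \amalg \theta)f_{A'}$. Hence $\fE' \cong \fG' \otimes \bk[\FB]$, whose modules are the functors $\FB \to \Mod_{\fG'}$.

Finally, imposing $e_i=\id$ amounts to killing the objects $(A,A')$ with $A' \ne \emptyset$. These have no non-zero maps to or from objects of $\fG'$, so $\fG' \cong \fG(Q)$.
\end{proof}

\section{The comparison theorem} \label{s:comp}

\subsection{Proofs of the main theorems}

Let $L$ be a curried Lie algebra with block algebra $B$. By Proposition~\ref{prop:block}, the results of \S \ref{s:env} apply to $B$.

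\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\fE=\fE(B)$. Propositions~\ref{prop:rep-op} and~\ref{prop:env-op} give $\Rep(L) \cong \Mod_{\fE}$, and Theorem~\ref{thm:pbw} gives the morphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\fG=\fG(B)$. The letter $t$ commutes with every letter by Proposition~\ref{prop:block}, so $\fG$ is $\bk[t]$-linear. Proposition~\ref{prop:unit} gives the morphisms and, with Theorem~\ref{thm:A}, statement (b). The letters $e$ and $t$ act on a representation by $\alpha$ and $\omega$. The representation is thus $\delta$-standard exactly when each $e_i$ acts by the identity and $t$ acts by $\delta$. This gives (a).
\end{proof}

The theorem also determines all linear relations among the components of a general representation, as long as at least one leg remains free.

\begin{corollary}
Suppose $\sum_k \tr_{s_k} x_k \in \widetilde{L}(I,O)$ and $I \amalg O \ne \emptyset$. Then $\sum_k a_{x_k}^{s_k}$ vanishes on every object of $\Rep(L)$ if and only if $\sum_k \tr_{s_k} x_k$ belongs to $R$.
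\end{corollary}

\begin{proof}
The one-block partition embeds $B(I,O)$ in $\Hom_{\fE}(I,O)$, and the latter acts faithfully on the module $\Hom_{\fE}(I,-)$.
\end{proof}

\begin{remark}
All our identities are multilinear, so the same proofs apply to $\mathbf{Z}/2$-graded modules with the usual sign rule. In the proof of Theorem~\ref{thm:pbw}, one includes the Koszul sign of the reordering in the definition of $w_{\ell}$. Theorems~\ref{thm:A} and~\ref{thm:B} therefore hold for Lie superalgebras as well.
\end{remark}

\subsection{Application to PROPs}

If $Q$ is a properad, the relations of $\fG(Q)$ say that unjoined letters commute, joined letters compose, and $e$ is the identity. Thus $\fG(Q)$ is the PROP generated by $Q$. Call a representation \defi{traceless} if $a_x^s=0$ for all $x$ and all $s \ne \emptyset$.

\begin{proposition} \label{prop:traceless}
Let $Q$ be a unital acyclic curried Lie algebra, for instance a properad. Then $\Mod_{\fG(Q)}$ is isomorphic to the category of traceless $0$-standard representations of $Q$.
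\end{proposition}

\begin{proof}
For a traceless family, the right side of \eqref{eq:species} is $a^{\emptyset}_{[x,y]_m}$. If $m$ has a loop, both sides vanish. If $m$ is a linking, the equation is \eqref{eq:op} for $\rho(x)=a_x^{\emptyset}$. By Proposition~\ref{prop:env-op}, traceless representations are therefore $\fE(Q)$-modules. They have $\omega=0$, so they are $0$-standard exactly when $e$ acts by the identity.
\end{proof}

For the Witt and Weyl algebras, this gives the descriptions in \cite[\S 6.5, \S 7.4]{SS} of modules over the opposite of the category of finite sets and over the partition category.

\section{Examples} \label{s:ex}

In each example we compute $B$. To identify $\fG$ with a known category, it then suffices to note that the brackets of $B$ hold there as relations, and that the resulting functor matches the morphisms described in Theorem~\ref{thm:B}.

\subsection{The symplectic algebra and its relatives}

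Call a unital curried Lie algebra \defi{unmixed} if $L(1,1)$ is free on $e$, and $L(p,q)=0$ for all other $p,q \ge 1$. The orthogonal, symplectic, orthosymplectic, and periplectic algebras listed in \cite[Figure~1]{SS} have this shape.

\begin{proposition} \label{prop:unmixed}
If $L$ is unmixed, then $B=L \oplus \bk t$.
\end{proposition}

\begin{proof}
Only multiples of $e$ have both an input and an output. Thus $\widetilde{L}=L \oplus \bk t$, and $R$ is spanned by the two-way bracket of $e$ with itself, which is $t-t=0$.
\end{proof}

Consider Example~\ref{ex:main}(a). The blocks are strands, cups, and caps, and $\cU(\fh)=\bk[t]$. By \eqref{eq:trbr}, unjoined blocks commute, and two blocks joined by one edge merge into one. A cap and a cup joined by two edges give $2t$, with one term for each one-element subset $n$ of the linking. Hence $\fG$ is the Brauer category over $\bk[t]$ with parameter $2t$. Theorem~\ref{thm:B}(a) is now the comparison theorem of \cite[\S 5.4]{SS}, and Theorem~\ref{thm:B}(b) gives the classification stated in the introduction.

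\subsection{Derivation algebras}

Let $P$ be an operad, and let $L$ be as in Example~\ref{ex:main}(b). Define $P^{\circlearrowleft}(O)$ to be the quotient of $P(O \amalg \{\ast\})$ by the span of the elements
\[
x \circ_{\ast} y - y \circ_{\ast} x, \qquad x \in P(O_1 \amalg \{\ast\}), \quad y \in P(O_2 \amalg \{\ast\}), \quad O=O_1 \amalg O_2,
\]
where $\circ_{\ast}$ is substitution into the slot $\ast$. This is the module of wheels in the wheeled completion of $P$ \cite{MMS,Do}.

\begin{proposition} \label{prop:operad}
We have $B(I,O)=P(O)$ if $|I|=1$, and $B(\emptyset,O)=P^{\circlearrowleft}(O)$. All other parts of $B$ vanish. The brackets are those of the properad whose compositions are substitution into $P$ and into $P^{\circlearrowleft}$.
\end{proposition}

\begin{proof}
An element of $L$ has one input, so it admits at most one loop. Thus $\widetilde{L}$ consists of $L$ and the modules $\widetilde{L}(\emptyset,O)=P(O \amalg \{\ast\})$. A two-way linking must join two elements of $L$, with one edge in each direction. Formula \eqref{eq:trbr} then has two terms, each of which composes along one edge and takes the trace along the other. These brackets are the relations defining $P^{\circlearrowleft}$. Any other linking $\gamma$ has at most one edge. The bracket is zero if $\gamma$ is empty, and otherwise only $n=\gamma$ contributes.
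\end{proof}

Thus $\fG$ is the PROP generated by the wheeled completion of $P$, with inputs and outputs interchanged. Setting the wheels to zero gives the opposite of the wiring category used in \cite{SST}. For the unital commutative operad, $P^{\circlearrowleft}(O)=\bk$ for all $O$. The diagrams are then the partitions in which each block has at most one element of the source, and a closed block has value $t$. This recovers the theorem of \cite[\S 6.4]{SS}.

\subsection{The Weyl and Hamiltonian algebras}

Let $L$ be as in Example~\ref{ex:main}(c), and put
\[
A=\bk[u]/(u^2+\hbar u).
\]

\begin{proposition} \label{prop:weyl}
We have $B(I,O)=A$ for all $I$ and $O$. The brackets are those of the properad in which composition along $r \ge 1$ edges is $(2u+\hbar)^{r-1}$ times multiplication in $A$.
\end{proposition}

\begin{proof}
We have $\widetilde{L}(I,O)=\bk[u]$, where $u^p$ is the generator with $p$ loops. Put $v=u+\hbar$ and
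\[
g_r=\sum_{j=1}^r \binom{r}{j} \hbar^{j-1} u^{r-j} = \frac{v^r-u^r}{v-u},
\]
where the division is performed in $\mathbf{Z}[\hbar,u]$. Suppose $\gamma$ has $r$ edges from the second element to the first, and $s$ edges in the other direction. The subsets $n$ that contribute to \eqref{eq:trbr} are the non-empty subsets of one of these two sets of edges, so
\[
\{u^p,u^q\}_{\gamma} = u^{p+q}(u^s g_r - u^r g_s).
\]
By skew-symmetry we may assume $r \ge s$, and then this equals $u^{p+q}(uv)^s g_{r-s}$. For $s \ge 1$ it is a multiple of $uv$. Taking $(r,s)=(2,1)$ gives all the elements $u^{p+q} \cdot uv$, with any prescribed free legs. Hence $R(I,O)=uv\,\bk[u]$. For $s=0$ the bracket is $u^{p+q} g_r$. We have $g_0=0$, and for $r \ge 1$,
\[
g_r=\sum_{i=0}^{r-1} u^i v^{r-1-i} \equiv (u+v)^{r-1} \pmod{uv}. \qedhere
\]
\end{proof}

Define a $\bk$-linear category $\Cob_{\hbar}$ as follows. A morphism $S \to T$ is a linear combination of diffeomorphism classes of compact oriented surfaces with boundary circles indexed by $S \amalg T$. Closed components are allowed, and each component may carry dots. On any component we impose the relations
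\[
(\text{two dots}) = -\hbar \cdot (\text{one dot}), \qquad (\text{handle}) = 2 \cdot (\text{one dot}) + \hbar \cdot (\text{no dot}).
\]
Composition is gluing. Up to the sign of $\hbar$, these are the dot and handle relations of the Frobenius algebra underlying Bar-Natan's link homology \cite{BN,Kh}. We do not impose the neck-cutting relation of that theory.

\begin{corollary}
We have $\fG \cong \Cob_{\hbar}$. The generator $c$ of $L(\emptyset,\emptyset)$ corresponds to the sphere, and $t$ to the sphere with one dot.
\end{corollary}

\begin{proof}
Modulo the relations, connected surfaces with a given boundary span a copy of $A$, with $u$ given by a dot. Closed surfaces span $\Sym(A)=\cU(\fh)$. So the morphisms agree with those in Theorem~\ref{thm:B}. Gluing two connected surfaces along $r \ge 1$ circles creates $r-1$ handles, which is the rule of Proposition~\ref{prop:weyl}.
\end{proof}

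When $\hbar=1$, the elements $1+u$ and $-u$ are complementary idempotents, on which a handle acts by $1$ and $-1$. Blocks thus come in two colors, and joining blocks of different colors gives zero. Rescale a block of the second color with $p$ inputs by $(-1)^{p-1}$. Blocks of each color then compose as in the partition category, with closed blocks equal to $c+t$ and $t$ respectively. Putting $t=\epsilon$ and $c=\delta-\epsilon$ gives the category $\fP(\delta) \star \fP(\epsilon)$, and hence the theorem of \cite[\S 7.4]{SS}.

When $\hbar=0$, the algebra $A$ no longer splits. Define the \defi{curried Hamiltonian algebra} to be $L/\bk c$. Its model is the Poisson algebra modulo constants, and its representations are those of $L$ on which $c$ acts by zero. If $2$ is invertible, a dot is half a handle, and we obtain the following result.

\begin{corollary}
Suppose $2$ is invertible in $\bk$. The $\delta$-standard representations of the curried Hamiltonian algebra are the modules over the linearized category of oriented two-dimensional cobordisms, modulo the following relations: a cobordism with a component of genus at least $2$ is zero, the sphere is zero, and the torus is $2\delta$.
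\end{corollary}

\section{Schur--Weyl duality} \label{s:sw}

In this section $\bk$ is a field of characteristic $0$.

\subsection{Ordinary Lie algebras}

The following is a standard consequence of classical invariant theory; compare \cite[\S 3]{SS2}.

\begin{lemma} \label{lem:fft}
Let $L$ be a bispecies. Every $\fgl$-equivariant map $T(I,O) \to L(W)$ has the form $z \mapsto \sum_m x_m \otimes c_m(z)$, for unique elements $x_m \in L(I \setminus m, O \setminus m)$.
\end{lemma}

\begin{proof}
Consider an equivariant map $T(I,O) \to X \otimes T(p,q)$, where $\fgl$ acts trivially on $X$. Pairing with $T(q,p)$ gives an invariant map $T(I,O) \otimes T(q,p) \to X$. By the fundamental theorems of invariant theory, applied to $\fgl_n$ for all large $n$, this is a unique combination of complete contractions with coefficients in $X$. No contraction that joins two factors of $T(q,p)$ can occur. Indeed, give the contracted pairs distinct basis indices and let the index on that pair vary; this would produce a vector in the image with infinitely many non-zero coordinates. So the map is a unique combination of contractions $c_m$ followed by permutations. Now take $X=L(p,q)$, identify coinvariants of $\fS_p \times \fS_q$ with invariants, and sum over $p$ and $q$.
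\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By hypothesis there is a bispecies $L$ and an isomorphism of $\fgl$-modules $\fg \cong L(W)$ that takes $X \in \fgl$ to $e \otimes X$, for some $e \in L(1,1)$. The bracket of $\fg$ is equivariant, so it has the form \eqref{eq:model} by Lemma~\ref{lem:fft}. The uniqueness in that lemma shows that the $[x,y]_m$ are bilinear and natural and satisfy (L1) and (L2). It also shows that $e$ is a unit, since the adjoint action of $\fgl$ on $L(W)$ is the natural one.

Classical Schur--Weyl duality is a tensor equivalence from species to polynomial $\fgl$-modules that takes $\bV$ to $W$ (see \cite[\S 2.1]{SST}). It identifies $\Rep(L)$ with the category of representations of $L$ on polynomial modules $M$, with $V=W$. A linear natural family $(a_x)$ on such an $M$ defines an equivariant map $\mu \colon \fg \otimes M \to M$ by
\[
\mu(x \otimes \phi \otimes v, z) = (\phi \otimes \id)(a_x(v \otimes z)), \qquad \phi \in W_*^{\otimes I}, \quad v \in W^{\otimes O}, \quad z \in M.
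\]
Every equivariant $\mu$ comes from a unique family, namely
\[
a_x(v \otimes z)=\sum_J v_J \otimes \mu(x \otimes v_J^* \otimes v, z),
\]
where $v_J$ runs over the standard basis of $W^{\otimes I}$. The sum is finite: if $v$ and $z$ are weight vectors, the weight of $v_J^* \otimes v \otimes z$ is non-negative for only finitely many $J$, while all weights of $M$ are non-negative. Pairing \eqref{eq:rep} with elements of $W_*^{\otimes I}$ shows that $(a_x)$ is a representation exactly when $\mu$ is a Lie algebra action.

On $M=W^{\otimes d}$, the $0$-standard map $a_e$ is the sum of the $d$ transpositions of the first factor of $W \otimes M$ with one of the others. It therefore corresponds to the given action of $\fgl$. By functoriality, the same holds for every polynomial $M$. Hence a representation is $\delta$-standard exactly when $\mu(X,z)=Xz+\delta \tr(X) z$ for all $X \in \fgl$. Conversely, if a $\fg$-module is $\delta$-polynomial over $\fgl$, its action map is equivariant for the untwisted action, because the two actions of $\fgl$ differ by scalars. So these $\fg$-modules form a category equivalent to $\Rep_{\delta}(L)$, and Theorem~\ref{thm:B}(a) completes the proof.
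\end{proof}

\subsection{The exceptional series}

Consider the Dynkin diagram formed by a chain of nodes $1,2,3,\ldots$ and a node $0$ joined to node $3$. For $n \ge 6$, the nodes $0,\ldots,n-1$ form the diagram $E_n$. Take the derived Kac--Moody algebra of the infinite diagram, with Chevalley generators $X_i$, $Y_i$, $H_i$. Adjoin the derivation that acts by $1$ on $X_1$ and $Y_0$, by $-1$ on $Y_1$ and $X_0$, and by $0$ on the other generators. Call the result $\fg$. The chain and the derivation generate a copy of $\fgl$, in which the derivation is the matrix unit $E_{1,1}$.

Grade $\fg$ by placing $Y_0$ in degree $1$, $X_0$ in degree $-1$, and the other generators in degree $0$. Then $\fg_0=\fgl \oplus \bk Z$, where $Z=H_0+E_{1,1}+E_{2,2}+E_{3,3}$ acts on $\fg_n$ by $n$. The module $\fg_1$ is integrable and is generated by the highest weight vector $Y_0$, of weight $(1,1,1,0,\ldots)$. Thus $\fg_1=\bigwedge^3 W$, and likewise $\fg_{-1}=\bigwedge^3 W_*$. For $n \ge 1$, the module $\fg_{\pm n}$ is a quotient of $\fg_{\pm 1}^{\otimes n}$, so it is a sum of Schur functors of degree $3n$ in $W$ or in $W_*$.

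Theorem~\ref{thm:C} therefore applies to $\fg$, and the curried algebra is unmixed. By Proposition~\ref{prop:unmixed}, the $\fg$-modules that are $\delta$-polynomial over $\fgl$ are the modules over a category whose diagrams consist of strands, blocks of size $3n$ contained in the source or in the target, and a power of $Z$. A block is labeled by the representation of $\fS_{3n}$ that corresponds to $\fg_{-n}$ or $\fg_n$, respectively, under Schur--Weyl duality. In contrast to the Brauer category, disjoint blocks need not commute: their commutator is given by the bracket of $\fg$.

\end{document}
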